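\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\intd}{\, \mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Confined magnetic skyrmions via holomorphic test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the $\Gamma$-expansion
  obtained by Monteil, Muratov, Simon and Slastikov for the energy of
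  a magnetic skyrmion in a bounded Lipschitz domain, as the strength
  of the Dzyaloshinskii-Moriya interaction (DMI) tends to zero. The
  proof rests on one elementary inequality: the excess exchange energy
  controls the integral of a complexified DMI density against any
  square integrable holomorphic function. The constant function yields
  the a priori bound, and the Bergman kernel yields the sharp lower
  bound. The recovery sequence is given by a single formula in a
  stereographic coordinate. The rigidity estimate for degree one maps,
  which is needed for compactness, is proved as well.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A magnetic skyrmion is a localized texture in which the magnetization
of a ferromagnetic film wraps once around the sphere of directions. The
exchange energy is scale invariant in two dimensions and cannot fix
the size of such a texture. In chiral magnets, collapse is prevented
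by the Dzyaloshinskii-Moriya interaction (DMI) \cite{BY}, and in a
small sample the size and the position of the skyrmion also depend on
its interaction with the edge \cite{RT}.

On the whole plane, skyrmions were obtained as energy minimizers by
Melcher \cite{Melcher}. When the exchange energy dominates, they are
close to the degree one harmonic maps of Belavin and Polyakov
\cite{BP}, as shown for different models by D\"oring and Melcher
\cite{DM} and by Bernand-Mantel, Muratov and Simon \cite{BMS}. The
latter work introduced a quantitative rigidity estimate for these
maps. Further proofs of it are due to Hirsch and Zemas \cite{HZ} and
to Topping \cite{Topping}, and a counterpart on surfaces of positive
genus is due to Rupflin and Woodward \cite{RW}.

For a bounded sample with the magnetization pinned at the edge,
Monteil, Muratov, Simon and Slastikov \cite{MMSS} computed the first
non-trivial term in the $\Gamma$-expansion of the energy for small DMI
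strength $\kappa$. This term is a renormalized energy that selects the
center, the radius and the rotation angle of the skyrmion. Minimizers
of higher degree in the same setting were later found in \cite{MSS}.

In this paper, we reprove the $\Gamma$-convergence theorem of
\cite{MMSS} with the same hypotheses and conclusions. We use no result
of \cite{MMSS} or \cite{BMS}. Apart from textbook analysis, we rely
only on the integrality of the degree and the density of smooth maps
in $H^1$.

\subsection{Informal discussion of the proof}

The argument in \cite{MMSS} quotes the rigidity estimate and expands
the energy around the nearest Belavin-Polyakov profile. The rotation
is pinned by a Moser-Trudinger inequality. The lower bound separates
the core from the tail, passes to a weak limit in each, and uses the
second variation of the Dirichlet energy on the sphere. The upper
bound involves a logarithmic cutoff, a boundary corrector and a
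diagonal sequence.

Here we do not expand the exchange energy. Let $Z(m)$ be its excess
over $8\pi$, and let $\mu(m) = 2(m_1 + i m_2)\, \partial_z m_3$, whose
real part is the DMI density. One integration by parts and the
Cauchy-Schwarz inequality give
\begin{align}\label{eq:intro}
  \left| \int_\Omega \bar f \, \mu(m) \intd x \right|^2
  \leq Z(m) \int_\Omega |f|^2 \intd x
  \qquad \text{for all holomorphic } f \in L^2(\Omega;\CC).
\end{align}
With $f = 1$, this shows that $Z(m) \leq 4|\Omega|\kappa^2$ whenever
the energy is below $8\pi$. For a skyrmion with radius $\rho$, angle
$\theta$ and center $a$, the density $\mu(m)$ is close to
$4\pi\rho e^{i\theta}\delta_a$. This one fact identifies the limit of
the DMI energy and, through \eqref{eq:intro} with the best choice of
$f$, gives the sharp lower bound for $Z(m)$. For the upper bound, we
add the harmonic tail correction of \cite{MMSS} to the profile in a
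stereographic coordinate. The length constraint and the boundary
condition then hold exactly, and the bound on $Z(m)$ has no error
term.

Several ingredients have a history. For constant $f$, inequality
\eqref{eq:intro} is a form of the Bogomolny completion of the square
with a DMI term, see \cite{Melcher,DM}, its stereographic version in
\cite{BRS}, and the version for general gauge fields in
\cite{Schroers}. What we add is the use of a holomorphic weight to
detect the interaction with the boundary. The link between the
Dirichlet problem and the Bergman kernel is classical \cite{Bergman},
and this kernel also governs the energy of a concentrated bubble on a
closed surface \cite{MRS}. For the rigidity estimate we follow Hirsch
and Zemas \cite{HZ} in combining Hersch's centering argument
\cite{Hersch} with the spectral gap of the sphere. We then conclude
directly from $|m| = 1$, in place of their use of Wente's inequality
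and of a compactness argument.

\subsection{Outline of the paper}

Section \ref{sec:main} contains the definitions and the statements.
The $\Gamma$-convergence theorem is proved in section
\ref{sec:Gamma}. Its consequences for minimizers are drawn in section
\ref{sec:lim}, where we also express the renormalized energy through
the Bergman kernel.

\section{Main results}
\label{sec:main}

\subsection{Definition of the energy}

We keep the setting and the notation of \cite{MMSS}. Let
$\Omega \subset \R^2$ be a bounded Lipschitz domain and let
$\kappa > 0$. Writing $m = (m', m_3)$, we study
\begin{align}
  \E_\kappa(m) := \int_\Omega \left( |\nabla m|^2
  - 2\kappa\, m' \cdot \nabla m_3 \right) \intd x
\end{align}
on the class
\begin{align}
  \A := \left\{ m \in H^1(\Omega;\Sphere^2) :
  m = -e_3 \text{ on } \partial\Omega, \ \N(m) = 1 \right\}.
\end{align}
Such maps are always extended by $-e_3$ to $\R^2$. The degree and the
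Dirichlet excess are
\begin{align}
  \N(m) := \frac{1}{4\pi} \int_{\R^2}
  m \cdot (\partial_1 m \times \partial_2 m) \intd x, \qquad
  Z(m) := \int_{\R^2} |\nabla m|^2 \intd x - 8\pi,
\end{align}
and the low energy configurations form the set
$\A_\kappa := \{ m \in \A : \E_\kappa(m) < 8\pi \}$. The
Belavin-Polyakov profiles are the maps
\begin{align}
  \phi_{R,\rho,a}(x) := R\,\Phi\left( \frac{x-a}{\rho} \right), \qquad
  \Phi(x) := \left( -\frac{2x}{1+|x|^2},
  \frac{1-|x|^2}{1+|x|^2} \right),
\end{align}
with $R \in SO(3)$, $\rho > 0$ and $a \in \R^2$. We call their
collection $\mathcal B$. Each has degree one and excess zero.

\subsection{Statement of the results}

Let $Q_\theta$ be the rotation by the angle $\theta$ about $e_3$. The
limit configurations belong to
\begin{align}
  \widetilde{\A_0} := \{ Q_\theta : \theta \in \R \}
  \times (0,\infty) \times \Omega.
\end{align}

\begin{definition}\label{def:BP}
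  Let $\kappa_n \to 0$. Maps $m_n \in \A_{\kappa_n}$ BP-converge to
  $(R_0,r_0,a_0) \in \widetilde{\A_0}$ if, for some $R_n \in SO(3)$,
  $\rho_n > 0$ and $a_n \in \Omega$,
  \begin{align}\label{eq:BP}
    \| \nabla (m_n - \phi_{R_n,\rho_n,a_n}) \|_{L^2(\R^2)}
    = O(\kappa_n), \qquad
    \left( R_n, \frac{\rho_n}{\kappa_n}, a_n \right) \to (R_0,r_0,a_0).
  \end{align}
\end{definition}

\begin{definition}
  The tail energy at $a \in \Omega$ is
  \begin{align}\label{eq:T}
    T(a) := \inf \left\{ \int_{\R^2} |\nabla u|^2 \intd x :
    u \in H^1_{\mathrm{loc}}(\R^2;\R^2), \
    u(x) = 2\frac{x-a}{|x-a|^2} \text{ in } \R^2 \setminus \Omega
    \right\}.
  \end{align}
  The renormalized energy on $\widetilde{\A_0}$ is
  \begin{align}
    \E_0(R_0,r_0,a_0) := r_0^2\, T(a_0)
    - 2 r_0 \int_{\R^2} (R_0\Phi)' \cdot \nabla \Phi_3 \intd x,
  \end{align}
  and $\A_0$ is the subset of $\widetilde{\A_0}$ on which $\E_0 < 0$.
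\end{definition}

The main result is the following.

\begin{theorem}[{\cite[Theorem 2.6]{MMSS}}]\label{thm:main}
  Let $\kappa_n \to 0$.
  \begin{enumerate}[(i)]
  \item If $m_n \in \A_{\kappa_n}$ and
    $\liminf_{n\to\infty} \kappa_n^{-2} (\E_{\kappa_n}(m_n) - 8\pi) <
    0$, then a subsequence BP-converges to an element of $\A_0$.
  \item If $m_n \in \A_{\kappa_n}$ BP-converge to
    $(R_0,r_0,a_0) \in \widetilde{\A_0}$, then
    \begin{align}
      \liminf_{n\to\infty} \frac{\E_{\kappa_n}(m_n) - 8\pi}{\kappa_n^2}
      \geq \E_0(R_0,r_0,a_0).
    \end{align}
  \item Each $(R_0,r_0,a_0) \in \A_0$ is the BP-limit of maps
    $m_n \in \A_{\kappa_n}$ with
    \begin{align}
      \limsup_{n\to\infty} \frac{\E_{\kappa_n}(m_n) - 8\pi}{\kappa_n^2}
      \leq \E_0(R_0,r_0,a_0).
    \end{align}
  \end{enumerate}
\end{theorem}

In \cite{MMSS}, part (ii) is stated for limits in $\A_0$ and sequences
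with negative lower limit. We will not need these restrictions. The
existence and the asymptotics of minimizers follow quickly, compare
\cite[Theorems 2.1 and 2.8]{MMSS}.

\begin{corollary}\label{cor:min}
  Let $\lambda_1$ be the first Dirichlet eigenvalue of $\Omega$. For
  $0 < \kappa < \sqrt{\lambda_1}$, the energy $\E_\kappa$ attains its
  minimum over $\A$. If $\kappa_n \to 0$ and $m_n$ minimizes
  $\E_{\kappa_n}$, then along a subsequence $m_n$ BP-converges to
  $(\mathrm{id}, 4\pi/T(a_0), a_0)$, where $a_0$ minimizes $T$ over
  $\Omega$, and
  \begin{align}
    \lim_{n\to\infty} \frac{\E_{\kappa_n}(m_n) - 8\pi}{\kappa_n^2}
    = -\frac{16\pi^2}{T(a_0)}.
  \end{align}
\end{corollary}

\begin{remark}
  In \cite[Theorem 2.8]{MMSS}, the $O(\kappa_n)$ bound in
  \eqref{eq:BP} is displayed with the limiting parameters
  $(\mathrm{id}, r_0\kappa_n, a_0)$ in place of $(R_n,\rho_n,a_n)$.
  That form requires rates such as $|a_n - a_0| = O(\kappa_n^2)$. The
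  proof given there invokes only $\Gamma$-convergence, which does not
  supply these rates, and we do not claim them.
\end{remark}

\subsection*{Notation and presentation}

We identify $x \in \R^2$ with $z = x_1 + i x_2$ and $m'$ with
$m_1 + i m_2$, and set
$\partial_z = \frac12 (\partial_1 - i\partial_2)$. For any
$\R^3$-valued map $m$, the complexified DMI density is
\begin{align}
  \mu(m) := 2 m' \, \partial_z m_3, \qquad \text{so that} \qquad
  \operatorname{Re} \mu(m) = m' \cdot \nabla m_3, \quad
  |\mu(m)| = |m'| \, |\nabla m_3|.
\end{align}
Constants $C$ may depend on $\Omega$, on the limit point and on the
sequence at hand, but never on $n$ or $\rho$. In each subsection the
statements come first and the proofs follow.

\section{The $\Gamma$-limit at order $\kappa^2$}
\label{sec:Gamma}

\subsection{Preliminaries}

We begin with some formulas. Direct computation gives
\begin{align}\label{eq:Phi}
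  |\Phi + e_3|^2 = \frac{4}{1+|z|^2}, \qquad
  |\nabla\Phi|^2 = \frac{8}{(1+|z|^2)^2}, \qquad
  \mu(Q_\theta\Phi) = \frac{8 e^{i\theta} |z|^2}{(1+|z|^2)^3}.
\end{align}
In particular,
$\int_{\R^2} \mu(Q_\theta\Phi) \intd x = 4\pi e^{i\theta}$, and the two
energies take the form
\begin{align}\label{eq:energies}
  \E_\kappa(m) - 8\pi
  = Z(m) - 2\kappa \operatorname{Re} \int_\Omega \mu(m) \intd x,
  \qquad
  \E_0(Q_\theta,r,a) = r^2\, T(a) - 8\pi r \cos\theta.
\end{align}
For $m \in \A$ we have $Z(m) = \int_\Omega e(m) \intd x$, where
\begin{align}
  e(m) := |\nabla m|^2
  - 2 m \cdot (\partial_1 m \times \partial_2 m) \geq 0.
\end{align}
The inverse stereographic projection
\begin{align}
  S : \CC \to \Sphere^2 \setminus \{e_3\}, \qquad
  S(\zeta) := \left( \frac{2\zeta}{1+|\zeta|^2},
  \frac{|\zeta|^2-1}{1+|\zeta|^2} \right), \qquad
  S^{-1}(m) = \frac{m'}{1-m_3},
\end{align}
reverses orientation and is conformal with factor
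$2/(1+|\zeta|^2) = 1 - S_3(\zeta)$. Hence $m = S(\zeta)$ satisfies the
Belavin-Polyakov identity
\begin{align}\label{eq:stereo}
  e(m) = (1-m_3)^2 \left( |\nabla\zeta|^2 + 2\det\nabla\zeta \right)
  = 4 (1-m_3)^2 |\partial_z\zeta|^2.
\end{align}
Finally, if $f \in L^2(\Omega;\CC)$ is holomorphic, then
$\partial_z \bar f = 0$, so by density of test functions
\begin{align}\label{eq:orth}
  \int_\Omega \bar f \, \partial_z\varphi \intd x = 0
  \qquad \text{for all } \varphi \in H^1_0(\Omega;\CC).
\end{align}

We use two standard facts about sphere-valued maps \cite{BC,SU}.
First, $\N(m)$ is an integer for every
$m \in H^1_{\mathrm{loc}}(\R^2;\Sphere^2)$ with $\nabla m \in L^2$.
Second, every $m \in \A$ is an $H^1$-limit of smooth maps into
$\Sphere^2$ that equal $-e_3$ outside a compact set and have Brouwer
degree one. For two maps $m$ and $\phi$ as in the first fact and
$v = m - \phi$, the integrands of $\N(m)$ and $\N(\phi)$ differ by at
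most $|v||\nabla\phi|^2 + 2|\nabla v||\nabla\phi| + |\nabla v|^2$.
Thus there is a universal $\varepsilon_0 > 0$ such that, whenever
$Z(\phi) = 0$,
\begin{align}\label{eq:degree}
  \int_{\R^2} \left( |\nabla(m-\phi)|^2
  + |m-\phi|^2 |\nabla\phi|^2 \right) \intd x \leq \varepsilon_0
  \quad \Longrightarrow \quad \N(m) = \N(\phi).
\end{align}

Our first lemma is the inequality announced in the introduction.

\begin{lemma}\label{lem:key}
  For $m \in \A$ and holomorphic $f \in L^2(\Omega;\CC)$ we have
  \begin{align}\label{eq:key}
    \left| \int_\Omega \bar f \, \mu(m) \intd x \right|^2
    \leq Z(m) \int_\Omega |f|^2 \intd x.
  \end{align}
\end{lemma}

The second provides the test function that makes \eqref{eq:key} sharp.
For simply connected domains of class $C^{1,\alpha}$, the formula
$T(a) = 8\pi f_a(a)$ below is \cite[Proposition 2.9]{MMSS}.

\begin{lemma}\label{lem:tail}
  For $a \in \Omega$, the infimum in \eqref{eq:T} is attained by a
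  bounded function $u_a$. The function $f_a := \partial_z u_a$ is
  holomorphic in $\Omega$, vanishes a.e.\ outside $\Omega$, and
  satisfies
  \begin{align}\label{eq:tail}
    0 < T(a) = 4 \int_\Omega |f_a|^2 \intd x = 8\pi f_a(a).
  \end{align}
\end{lemma}

The third is the rigidity estimate of \cite{BMS}. It is used only for
compactness.

\begin{lemma}\label{lem:rigidity}
  There is a universal $C > 0$ such that all $m \in \A$ satisfy
  \begin{align}\label{eq:rigidity}
    \inf_{\phi\in\mathcal B} \int_{\R^2} |\nabla(m-\phi)|^2 \intd x
    \leq C Z(m).
  \end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:key}]
  Let
  \begin{align}
    D := (1-m_3)\, \partial_z m' + m' \, \partial_z m_3
    = \mu(m) + \partial_z \big( (1-m_3)\, m' \big).
  \end{align}
  Where $m = e_3$, we have $D = 0$. Elsewhere
  $D = (1-m_3)^2 \partial_z\zeta$, with $\zeta = m'/(1-m_3)$
  differentiated by the quotient rule. Identity \eqref{eq:stereo} is
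  an algebraic relation between a point of the sphere and two tangent
  vectors at it, so it applies a.e.\ on $\{m \neq e_3\}$. Therefore
  \begin{align}
    |D|^2 = \tfrac14 (1-m_3)^2 \, e(m) \leq e(m)
    \qquad \text{a.e.\ in } \Omega.
  \end{align}
  Since $(1-m_3)\,m' \in H^1_0(\Omega;\CC)$, identity \eqref{eq:orth}
  gives
  $\int_\Omega \bar f \mu(m) \intd x = \int_\Omega \bar f D \intd x$.
  The Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
  Choose $B_\delta(a) \subset \Omega$ and let
  $g(z) := 2(z-a)/\max\{|z-a|,\delta\}^2$. Outside $B_\delta(a)$ we
  have $g = 2/(\bar z - \bar a)$, so
  $\partial_z g = 2\delta^{-2} \mathbf 1_{B_\delta(a)}$. The
  competitors in \eqref{eq:T} form the space $g + H^1_0(\Omega;\CC)$.
  The minimizer $u_a$ is therefore harmonic in $\Omega$, and it is
  bounded by the weak maximum principle. It is not constant, so
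  $T(a) > 0$. Moreover, $f_a$ is holomorphic in $\Omega$ and zero
  a.e.\ outside.

  We have $|\nabla u_a|^2 = 4|f_a|^2 - 2\det\nabla u_a$. The Jacobian
  is a divergence and integrates to zero over $\R^2$, as
  $|u_a||\nabla u_a| = O(|z|^{-3})$ at infinity. This proves the first
  equality in \eqref{eq:tail}. By \eqref{eq:orth} with
  $\varphi = u_a - g$ and the mean value property, every holomorphic
  $f \in L^2(\Omega;\CC)$ satisfies
  \begin{align}\label{eq:reproducing}
    \int_\Omega \bar f f_a \intd x
    = \frac{2}{\delta^2} \int_{B_\delta(a)} \bar f \intd x
    = 2\pi \overline{f(a)}.
  \end{align}
  The choice $f = f_a$ gives the second equality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rigidity}]
  All constants in this proof are universal. Both sides of
  \eqref{eq:rigidity} are continuous with respect to
  $\nabla m \in L^2(\R^2)$. We may thus take $m$ to be smooth, of
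  degree one and equal to $-e_3$ outside a compact set. As the
  left-hand side is at most $2Z(m) + 32\pi$, we may also assume that
  $Z := Z(m)$ is small.

  \textit{Step 1: Centering.} Consider the averages
  \begin{align}
    F_\rho(a) := \frac1\pi \int_{\R^2}
    \frac{m(a+\rho y)}{(1+|y|^2)^2} \intd y.
  \end{align}
  Each $F_\rho$ is continuous on $\R^2 \cup \{\infty\}$. In the
  uniform norm, $F_\rho$ depends continuously on $\rho \geq 0$, with
  $F_0 = m$ and $F_\rho \to -e_3$ as $\rho \to \infty$. If no $F_\rho$
  had a zero, then $F_\rho/|F_\rho|$ would be a homotopy from $m$ to a
  constant. Hence $F_\rho(a) = 0$ for some $\rho > 0$ and
  $a \in \R^2$. Define $\tilde m : \Sphere^2 \to \Sphere^2$ by
  $\tilde m(\Phi(y)) = m(a+\rho y)$. Since $\Phi$ is conformal with
  area element $4(1+|y|^2)^{-2} \intd y$, the map $\tilde m$ has mean
  zero and Dirichlet energy $8\pi + Z$.

  \textit{Step 2: The spectral gap.} The first eigenvalues of
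  $-\Delta_{\Sphere^2}$ are $0$, $2$ and $6$, and the eigenfunctions
  for $2$ are the linear functions. Thus
  $\tilde m(\omega) = A\omega + v(\omega)$, where
  $A \in \R^{3\times3}$ and $v$ involves only eigenvalues
  $\lambda \geq 6$. For these, $\lambda - 2 \geq \frac12(\lambda+1)$.
  Using $|\tilde m| = 1$, we find
  \begin{align}
    Z = \int_{\Sphere^2} \left( |\nabla\tilde m|^2
    - 2|\tilde m|^2 \right) \intd\mathcal H^2
    = \int_{\Sphere^2} \left( |\nabla v|^2 - 2|v|^2 \right)
    \intd\mathcal H^2
    \geq \frac12 \|v\|_{H^1(\Sphere^2)}^2.
  \end{align}

  \textit{Step 3: The linear part is almost a rotation.} Again by
  $|\tilde m| = 1$,
  \begin{align}
    \omega \cdot (A^T A - \mathrm{id})\, \omega
    = |\tilde m - v|^2 - 1 = |v|^2 - 2\tilde m \cdot v.
  \end{align}
  The $L^1(\Sphere^2)$-norm of a quadratic form is a norm on symmetric
  matrices, so $|A^T A - \mathrm{id}| \leq C\sqrt Z$. Write
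  $A = R\sqrt{A^T A}$ with $R \in O(3)$. Applying $|s-1| \leq |s^2-1|$
  to the singular values of $A$, we get $|A - R| \leq C\sqrt Z$, and so
  $\|\tilde m - R\omega\|^2_{H^1(\Sphere^2)} \leq CZ$. In terms of
  $\phi(x) := R\Phi((x-a)/\rho)$, this says that
  \begin{align}
    \int_{\R^2} \left( |\nabla(m-\phi)|^2
    + |m-\phi|^2 |\nabla\phi|^2 \right) \intd x \leq CZ.
  \end{align}
  For small $Z$, \eqref{eq:degree} gives $\det R = \N(\phi) = 1$, so
  that $\phi \in \mathcal B$.
\end{proof}

\subsection{$\Gamma$-convergence}

All three parts of Theorem \ref{thm:main} use the concentration of
$\mu(m_n)/\kappa_n$ at a point. To make it available in the proof of
compactness, we do not assume that the limit lies in
$\widetilde{\A_0}$.

\begin{lemma}\label{lem:conc}
  Let $\kappa_n \to 0$. Suppose that $m_n \in \A$ and
  $\phi_{R_n,\rho_n,a_n} \in \mathcal B$ satisfy \eqref{eq:BP} with
  $(R_0,r_0,a_0) \in SO(3) \times [0,\infty) \times \R^2$. If
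  $r_0 > 0$, then $R_0 = Q_\theta$ for some $\theta$, and
  \begin{align}\label{eq:conc}
    \lim_{n\to\infty} \frac{1}{\kappa_n} \int_\Omega
    g \, \mu(m_n) \intd x = 4\pi r_0 e^{i\theta} g(a_0)
  \end{align}
  for every $g \in L^2_{\mathrm{loc}}(\R^2;\CC)$ that is continuous
  near $a_0$. If $r_0 = 0$, the limit in \eqref{eq:conc} is zero.
\end{lemma}

The recovery sequence will be taken from the following family, which
does not depend on $\kappa$.

\begin{lemma}\label{lem:construction}
  Let $\theta \in \R$ and $a \in \Omega$. For all small $\rho > 0$,
  the map
  \begin{align}\label{eq:ansatz}
    m^\rho(z) := S\left( \rho e^{i\theta} \left( \frac{u_a(z)}{2}
    - \frac{1}{\bar z - \bar a} \right) \right)
  \end{align}
  belongs to $\A$ and satisfies
  \begin{align}\label{eq:construction}
    \| \nabla(m^\rho - \phi_{Q_\theta,\rho,a}) \|_{L^2(\R^2)}
    \leq C\rho, \qquad Z(m^\rho) \leq \rho^2\, T(a).
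  \end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
  Fix an open disk $B$ containing $\overline\Omega$ and $a_0$, and
  decompose
  \begin{align}
    m_n + e_3 = \psi_n + w_n, \qquad
    \psi_n := \phi_{R_n,\rho_n,a_n} + R_n e_3.
  \end{align}
  By \eqref{eq:Phi}, outside any fixed neighborhood of $a_0$ and for
  large $n$ we have
  \begin{align}\label{eq:far}
    |\psi_n| + |\nabla\psi_n| \leq C\rho_n \leq C\kappa_n.
  \end{align}
  In particular, $|w_n| = |\psi_n| \leq C\kappa_n$ on $\partial B$.
  Since $\|\nabla w_n\|_{L^2} \leq C\kappa_n$ by \eqref{eq:BP}, the
  Poincar\'e inequality with boundary term and the Sobolev embedding
  give
  \begin{align}\label{eq:w}
    \|w_n\|_{L^4(B)} \leq C \left( \|\nabla w_n\|_{L^2(B)}
    + \|w_n\|_{L^2(\partial B)} \right) \leq C\kappa_n.
  \end{align}

  \textit{Step 1: The rotation.} Let $r_0 > 0$. By \eqref{eq:w}, the
  $L^4$-norm of $y \mapsto w_n(a_n + \rho_n y)$ on any fixed disk is
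  at most $C\kappa_n \rho_n^{-1/2} \to 0$. Hence the unit vector
  fields $m_n(a_n + \rho_n y)$ converge in $L^4_{\mathrm{loc}}$ to
  $R_0\Phi(y) + b$, where $b := R_0 e_3 - e_3$. As $\Phi$ is
  continuous with dense range, $|\omega + b| = 1$ for all
  $\omega \in \Sphere^2$. This forces $b = 0$, that is,
  $R_0 = Q_\theta$.

  \textit{Step 2: Replacing $m_n$ by $\psi_n$.} We have
  $\mu(m_n) - \mu(\psi_n) = 2m_n' \,\partial_z w_{n,3} + 2w_n'
  \,\partial_z\psi_{n,3}$. H\"older's inequality and \eqref{eq:w}
  yield
  \begin{align}\label{eq:replace}
    \frac{1}{\kappa_n} \int_B |g| \, |\mu(m_n) - \mu(\psi_n)| \intd x
    \leq C \left( \|g\, m_n'\|_{L^2(B)}
    + \|g \nabla\psi_n\|_{L^{4/3}(B)} \right).
  \end{align}
  The first norm tends to zero by dominated convergence, since
  $|m_n'| \leq 1$ and $m_n' \to 0$ in measure by \eqref{eq:far} and
  \eqref{eq:w}. For the second, fix a disk $U \subset B$ around $a_0$
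  on which $g$ is bounded and continuous. The contribution of
  $B \setminus U$ tends to zero by \eqref{eq:far}. So does that of
  $U$, because
  $\|\nabla\psi_n\|_{L^{4/3}(\R^2)} = \rho_n^{1/2}
  \|\nabla\Phi\|_{L^{4/3}(\R^2)} \to 0$.

  \textit{Step 3: The limit.} On $B \setminus U$ we have
  $|\mu(\psi_n)| \leq C\kappa_n^2$. On $U$ we substitute
  $x = a_n + \rho_n y$ and use dominated convergence, noting that
  $|\mu(R_n(\Phi+e_3))| \leq C(1+|y|)^{-3}$ by \eqref{eq:Phi}. This
  gives
  \begin{align}
    \lim_{n\to\infty} \frac{1}{\kappa_n} \int_B g\, \mu(\psi_n) \intd x
    = r_0\, g(a_0) \int_{\R^2} \mu\big( R_0(\Phi+e_3) \big) \intd y.
  \end{align}
  If $r_0 = 0$, the right-hand side vanishes. Otherwise
  $R_0 = Q_\theta$, and the last integral equals $4\pi e^{i\theta}$.
  Since $\mu(m_n) = 0$ outside $\Omega$, the claim follows from
  Step 2.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:construction}]
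  Let $\xi := -\rho e^{i\theta}/(\bar z - \bar a)$ and
  $h := \frac12 \rho e^{i\theta} u_a$. Then
  $\phi := \phi_{Q_\theta,\rho,a} = S(\xi)$ and $m^\rho = S(\xi+h)$.
  Outside $\Omega$ we have $\xi + h = 0$, so $m^\rho = -e_3$ there.

  For small $\rho$ we have $|h| \leq C\rho \leq 1$. The bound
  $|D^2 S(\zeta)| \leq C/(1+|\zeta|^2)$ then implies
  $|DS(\xi+h) - DS(\xi)| \leq C\rho/(1+|\xi|^2)$. As $DS$ is bounded
  and $|\nabla\phi| = 2|\nabla\xi|/(1+|\xi|^2)$, the chain rule gives,
  away from $a$,
  \begin{align}\label{eq:pointwise}
    |m^\rho - \phi| \leq C\rho, \qquad
    |\nabla(m^\rho - \phi)|
    \leq C\rho \left( |\nabla u_a| + |\nabla\phi| \right).
  \end{align}
  A point is removable for bounded maps with square integrable
  gradient, so $m^\rho \in H^1_{\mathrm{loc}}(\R^2;\Sphere^2)$. The
  first estimate in \eqref{eq:construction} follows from
  \eqref{eq:pointwise}, and \eqref{eq:degree} shows that
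  $m^\rho \in \A$ for small $\rho$. Finally, $\partial_z\xi = 0$ away
  from $a$, so \eqref{eq:stereo} and \eqref{eq:tail} give
  \[
    Z(m^\rho) = \int_\Omega 4(1-m^\rho_3)^2 |\partial_z h|^2 \intd x
    \leq 4\rho^2 \int_\Omega |f_a|^2 \intd x = \rho^2\, T(a). \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  \textit{Step 1: The lower bound (ii).} Let $R_0 = Q_\theta$. We
  apply Lemma \ref{lem:key} with $f = f_{a_0}$ and Lemma
  \ref{lem:conc} with $g = \overline{f_{a_0}}$. In view of
  \eqref{eq:tail},
  \begin{align}
    \liminf_{n\to\infty} \frac{Z(m_n)}{\kappa_n^2}
    \geq \frac{|4\pi r_0 f_{a_0}(a_0)|^2}
    {\int_\Omega |f_{a_0}|^2 \intd x}
    = \frac{(r_0 T(a_0)/2)^2}{T(a_0)/4} = r_0^2\, T(a_0).
  \end{align}
  Lemma \ref{lem:conc} with $g = 1$ shows that
  $2\kappa_n^{-1} \operatorname{Re} \int_\Omega \mu(m_n) \intd x \to
  8\pi r_0 \cos\theta$. By \eqref{eq:energies}, this proves (ii).

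  \textit{Step 2: Compactness (i).} Pass to a subsequence along which,
  for some $c > 0$,
  \begin{align}\label{eq:negative}
    Z(m_n) + c\kappa_n^2
    \leq 2\kappa_n \operatorname{Re} \int_\Omega \mu(m_n) \intd x.
  \end{align}
  By Lemma \ref{lem:key} with $f = 1$, the right-hand side is at most
  $2\kappa_n \sqrt{|\Omega| Z(m_n)}$. Hence
  $Z(m_n) \leq 4|\Omega|\kappa_n^2$, and Lemma \ref{lem:rigidity}
  provides $\phi_n = \phi_{R_n,\rho_n,a_n} \in \mathcal B$ with
  $\|\nabla(m_n - \phi_n)\|_{L^2(\R^2)} \leq C\kappa_n$. Since $m_n$ is
  constant outside $\Omega$,
  \begin{align}\label{eq:exterior}
    \int_{\R^2\setminus\Omega}
    \frac{8\rho_n^2}{(\rho_n^2 + |x-a_n|^2)^2} \intd x
    = \int_{\R^2\setminus\Omega} |\nabla\phi_n|^2 \intd x
    \leq C\kappa_n^2.
  \end{align}

  Let $\Omega \subset B_L(0)$. If $|a_n| \geq L$, then
  $\R^2\setminus\Omega$ contains a half-plane with $a_n$ on its
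  boundary, and the integral in \eqref{eq:exterior} is at least
  $4\pi$. So $|a_n| < L$ for large $n$. Then
  $\Omega \subset B_{2L}(a_n)$, and the integral is at least
  $8\pi\rho_n^2/(\rho_n^2 + 4L^2)$, whence $\rho_n \leq C\kappa_n$.
  Along a further subsequence, \eqref{eq:BP} thus holds with some
  $(R_0,r_0,a_0) \in SO(3) \times [0,\infty) \times \R^2$.

  If $r_0$ were zero, Lemma \ref{lem:conc} with $g = 1$ would
  contradict \eqref{eq:negative}. So $r_0 > 0$, and $R_0 = Q_\theta$
  by the same lemma. Dividing \eqref{eq:exterior} by $\kappa_n^2$ and
  applying Fatou's lemma, we get
  $\int_{\R^2\setminus\Omega} |x-a_0|^{-4} \intd x < \infty$. As
  $\Omega$ is Lipschitz, every point of $\R^2\setminus\Omega$ is the
  vertex of a circular sector contained in $\R^2\setminus\Omega$.
  Therefore $a_0 \in \Omega$, and $a_n \in \Omega$ after discarding
  finitely many terms. We have shown that $m_n$ BP-converges to
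  $(R_0,r_0,a_0) \in \widetilde{\A_0}$. By Step 1,
  $\E_0(R_0,r_0,a_0) \leq -c$, so the limit lies in $\A_0$.

  \textit{Step 3: The upper bound (iii).} Let $m^\rho$ be as in Lemma
  \ref{lem:construction}. Along any sequence $\rho_n \to 0$, Lemma
  \ref{lem:conc} applies with $\rho_n$ in the role of $\kappa_n$, and
  gives
  $\rho^{-1} \int_\Omega \mu(m^\rho) \intd x \to 4\pi e^{i\theta}$.
  Consequently,
  \begin{align}\label{eq:upper}
    \E_\kappa(m^\rho) - 8\pi \leq \rho^2\, T(a)
    - \kappa\rho \left( 8\pi\cos\theta + o(1) \right)
    \qquad \text{as } \rho \to 0,
  \end{align}
  where $o(1)$ does not depend on $\kappa$. Taking $\theta = 0$ and
  $\rho$ small, we see that
  \begin{align}\label{eq:nonempty}
    \A_\kappa \neq \emptyset \qquad \text{for every } \kappa > 0.
  \end{align}
  Given $(Q_\theta,r_0,a_0) \in \A_0$, we now take $a = a_0$ and
  $m_n := m^{r_0\kappa_n}$. Then \eqref{eq:upper} is the required
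  energy bound. It also shows that $m_n \in \A_{\kappa_n}$ for large
  $n$, since $\E_0(Q_\theta,r_0,a_0) < 0$. For the finitely many
  remaining $n$ we choose any element of $\A_{\kappa_n}$.
  BP-convergence follows from \eqref{eq:construction}.
\end{proof}

\section{Minimizers and the limit problem}
\label{sec:lim}

The test function used in the lower bound has a classical meaning.
Recall that the Bergman kernel $K_\Omega(\cdot,a)$ is the unique
holomorphic function in $L^2(\Omega;\CC)$ with
$f(a) = \int_\Omega f \, \overline{K_\Omega(\cdot,a)} \intd x$ for all
holomorphic $f \in L^2(\Omega;\CC)$.

\begin{proposition}\label{prop:Bergman}
  For every $a \in \Omega$ we have $T(a) = 16\pi^2 K_\Omega(a,a)$.
\end{proposition}

If $\Omega$ is simply connected, then
$K_\Omega(a,a) = 1/(\pi r_\Omega^2(a))$, where $r_\Omega$ is the
conformal radius \cite{Bergman}. Minimizers therefore concentrate at a
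maximum point $a_0$ of $r_\Omega$, with rescaled radius
$r_0 = r_\Omega^2(a_0)/4$ and limiting energy $-\pi r_\Omega^2(a_0)$.
For a disk, these are the values found in \cite{MMSS}.

\begin{proof}[Proof of Corollary \ref{cor:min}]
  \textit{Step 1: Existence.} Given \eqref{eq:nonempty}, this is the
  argument of Brezis and Coron \cite{BC}, as used in
  \cite{Melcher,MMSS}. By the Poincar\'e inequality for $m'$, every
  $m \in H^1(\Omega;\Sphere^2)$ with boundary value $-e_3$ satisfies
  \begin{align}
    \E_\kappa(m) \geq \left( 1 - \frac{\kappa}{\sqrt{\lambda_1}} \right)
    \int_\Omega |\nabla m|^2 \intd x \geq 0.
  \end{align}
  A minimizing sequence in $\A$ thus has a subsequence converging to
  such a map $m$, weakly in $H^1$ and strongly in $L^2$. The DMI term
  is continuous under this convergence, and both of the quantities
  \begin{align}
    \int_\Omega |\nabla m|^2 \intd x \mp 8\pi\N(m)
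    = \int_\Omega |\partial_1 m \pm m \times \partial_2 m|^2 \intd x
  \end{align}
  are lower semicontinuous. Together with \eqref{eq:nonempty}, this
  gives
  \begin{align}
    \E_\kappa(m) + 8\pi |\N(m) - 1| \leq \inf_{\A} \E_\kappa < 8\pi.
  \end{align}
  Hence $\N(m) = 1$, and $m$ is a minimizer.

  \textit{Step 2: Asymptotics.} By \eqref{eq:energies},
  \begin{align}\label{eq:square}
    \E_0(Q_\theta,r,a) = T(a) \left( r - \frac{4\pi}{T(a)} \right)^2
    + 8\pi r (1 - \cos\theta) - \frac{16\pi^2}{T(a)}.
  \end{align}
  In particular, $(\mathrm{id}, 4\pi/T(a), a) \in \A_0$ for every
  $a \in \Omega$. We compare $m_n$ with the recovery sequences for
  these points, and then apply parts (i) and (ii) of Theorem
  \ref{thm:main}. A subsequence BP-converges to some
  $(Q_\theta,r_0,a_0)$, and for all $a \in \Omega$,
  \begin{align}
    \E_0(Q_\theta,r_0,a_0)
    \leq \liminf_{n\to\infty}
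    \frac{\E_{\kappa_n}(m_n) - 8\pi}{\kappa_n^2}
    \leq \limsup_{n\to\infty}
    \frac{\E_{\kappa_n}(m_n) - 8\pi}{\kappa_n^2}
    \leq -\frac{16\pi^2}{T(a)}.
  \end{align}
  For $a = a_0$, identity \eqref{eq:square} forces
  $Q_\theta = \mathrm{id}$, $r_0 = 4\pi/T(a_0)$ and equality
  throughout. For general $a$ we then obtain $T(a_0) \leq T(a)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Bergman}]
  Identity \eqref{eq:reproducing} says that
  $f_a = 2\pi K_\Omega(\cdot,a)$. Insert this into \eqref{eq:tail}.
\end{proof}

\end{document}
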